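\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Logarithmic Expansions for the Normalizing Constants of
High-Dimensional Matrix Bingham and Matrix Langevin Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
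Let $\Phi_{d,p}(A,\Sigma)$ be the normalizing constant of the matrix Bingham
distribution on the Stiefel manifold $V_{d,p}$. Bagyan and Richards showed that
its zonal polynomial series is an asymptotic expansion as $d\to\infty$ if the
Frobenius norm of $\Sigma$ is $O(d^{r/2})$ with $r<1$. We prove that the
corresponding series for $\log\Phi_{d,p}(A,\Sigma)$ converges geometrically,
with an explicit remainder bound, for every $p\le d$, whenever the product of
the operator norms of $A$ and $\Sigma$ is less than $(d-2)/(32\ee)$. This range
is optimal up to the value of the constant, and it admits matrices $\Sigma$
with Frobenius norm of order $d^{3/2}$. In the same range we expand
$\log\Phi_{d,p}$ to all orders in $1/d$, uniformly in $p$. We also determine
the exact order of the even-indexed remainders of the original series, and we
obtain a logarithmic expansion for the matrix Langevin distribution. The main
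step is a nonvanishing theorem for integrals of complex exponentials over the
special orthogonal group, which is proved by a maximum principle for the heat
flow on the complexified group.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 60E05; 62H11; 62E20; 60B20

\section{Introduction}\label{sec_intro}

Let $d\ge p\ge1$ be integers, and let $\mathrm{d}x$ be the invariant
probability measure on the Stiefel manifold
$V_{d,p}=\{x\in\R^{d\times p}\mid x'x=I_p\}$. Given real symmetric matrices
$A$ and $\Sigma$, of orders $p$ and $d$, the \emph{matrix Bingham distribution}
has density proportional to $\exp(\tr Ax'\Sigma x)$. Given
$B\in\R^{d\times p}$, the \emph{matrix Langevin distribution} has density
proportional to $\exp(\tr B'x)$. Likelihood inference for these families
\cite{Chikuse} requires the normalizing constants
\[
\Phi_{d,p}(A,\Sigma)=\int_{V_{d,p}}\exp(\tr Ax'\Sigma x)\dd x,\qquad
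\Psi_{d,p}(B)=\int_{V_{d,p}}\exp(\tr B'x)\dd x .
\]
Throughout, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_\op$ is the
operator norm.

Bagyan and Richards \cite{BR}, extending their work \cite{BR1} on the case
$p=1$, bounded the error made by truncating the zonal polynomial series of
these constants. Their main theorem assumes that
$\|\Sigma\|\le\gamma_0d^{r/2}$ with $r<1$. For fixed $A$ it gives the error
$O(d^{-(1-r)m/2})$ after $m$ terms. For $A=I_p$ their bound tends to zero only
if $p^3=o(d^{1-r})$.

In random matrix theory $\Phi_{d,p}$ is called the orthogonal spherical, or
Harish-Chandra--Itzykson--Zuber, integral, and it is studied when
$\|A\|_\op\|\Sigma\|_\op$ is of order $d$. The leading term of
$\log\Phi_{d,p}$ was found by Guionnet and Zeitouni \cite{GZ} for $p$ of order
$d$, and by Guionnet and Ma\"{\i}da \cite{GM} and Collins and \'Sniady
\cite{CS} for smaller $p$. When $\|A\|_\op\|\Sigma\|_\op/d$ is small, the
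leading term is given by a convergent series \cite{CGM}, Figalli and Guionnet
\cite{FG} obtained the terms of orders $d^2$, $d$ and $1$, and Huang
\cite{Huang} obtained all orders for $p=1$. For the \emph{unitary} group, an
expansion to all orders is due to Guionnet and Novak \cite{GN}. Novak
\cite{Novak} extended it to complex parameters by means of Schur functions and
monotone Hurwitz numbers, and his theorem includes a zero-free polydisc whose
radius is unspecified but independent of the dimension. Recent results on
individual Taylor coefficients include the formal expansions of Collins and
Nagatsu \cite{CN} and the fixed-order cumulant bounds of Guo \cite{Guo}. For
the orthogonal group and general $p$, we know of no earlier zero-free region of
the optimal order and no expansion to all orders.

In this article we truncate the series for $\log\Phi_{d,p}$, whose terms are
computed from the same zonal polynomials as are used in \cite{BR}. We prove an
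explicit geometric bound for the remainder, valid for all $p\le d$ when
$\|A\|_\op\|\Sigma\|_\op<(d-2)/(32\ee)$. Under the growth condition of
\cite{BR}, the relative error is $O(d^{-(2-r)m/2})$ for fixed $A$, and the
range $r<1$ becomes $r<2$. If the eigenvalues of $\Sigma$ are
$O(d^{(r-1)/2})$, then the range becomes $r<3$. At the critical value $r=3$ we
obtain an expansion to all orders in $1/d$, uniformly in $p$. We also sharpen
the bound of \cite{BR} for the original series.

The expansions rest on Proposition~\ref{prop_zero}, which says that
$\int_{\mathrm{SO}(d)}\ee^f\neq0$ if $f$ is holomorphic and the operator norm
of its gradient is a small multiple of $d$ on a complex neighborhood of the
group. Its proof combines several known ideas: the holomorphic continuation of
the heat flow \cite{Hall}, the decay of gradients under positive Ricci
curvature \cite{BE}, the maximum principle for tensors \cite{Hamilton}, and the
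displacement into the complex domain that underlies the complex Langevin method
\cite{Parisi}. To pass to powers of $1/d$ we use the polynomial method of Chen,
Garza-Vargas, Tropp and van Handel \cite{CGTV}, which was applied to cumulants
in \cite{CN}.

Sections~\ref{sec_B} and~\ref{sec_L} state the results for the two families,
and Section~\ref{sec_app} discusses their use. The proofs are collected in
Section~\ref{sec_proofs}, and Section~\ref{sec_end} lists what remains open.

\section{Expansions for the normalizing constant of the high-dimensional
matrix Bingham distribution}\label{sec_B}

Let $X$ be uniformly distributed on $V_{d,p}$ and put $Y=\tr AX'\Sigma X$.
Write $C_\kappa$ for the zonal polynomial indexed by the partition $\kappa$,
and $(a)_k=a(a+1)\cdots(a+k-1)$. Then \cite[Chapter~7]{Muirhead}
\begin{equation}\label{eq_M}
\Phi_{d,p}(zA,\Sigma)=\E\,\ee^{zY}=\sum_{k=0}^\infty M_kz^k,\qquad
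M_k=\frac{\E Y^k}{k!}
=\frac1{k!}\sum_{|\kappa|=k}\frac{C_\kappa(A)C_\kappa(\Sigma)}{C_\kappa(I_d)},
\end{equation}
where $\kappa$ has at most $p$ parts. Define $L_k=L_k(A,\Sigma)$ by
$\log\Phi_{d,p}(zA,\Sigma)=\sum_{k\ge1}L_kz^k$ for $z$ near $0$. Thus $k!L_k$
is the $k$th cumulant of $Y$, and
\begin{equation}\label{eq_rec}
L_k=M_k-\frac1k\sum_{j=1}^{k-1}jL_jM_{k-j}.
\end{equation}
We study the two remainders
\[
\Phi_{d,p;m}(A,\Sigma)=\Phi_{d,p}(A,\Sigma)-\sum_{k=0}^{m-1}M_k,\qquad
\mathcal R_m(A,\Sigma)=\log\Phi_{d,p}(A,\Sigma)-\sum_{k=1}^{m-1}L_k .
\]
Let $A_+$ be the diagonal matrix formed by the absolute values of the
eigenvalues of $A$. The main result of Bagyan and Richards
\cite[Theorem~2.1]{BR} is that, if $\|\Sigma\|\le\gamma_0d^{r/2}$ and $m\ge2$,
then
\begin{equation}\label{eq_BR}
|\Phi_{d,p;m}(A,\Sigma)|\le\alpha_p\sum_{k=m}^\infty
\frac{[\gamma_0\gamma_1p^{1/2}(\tr A_+)d^{-(1-r)/2}]^k}{(k!)^{1/2}},
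\end{equation}
where $\alpha_p=(2\pi)^{-(p-1)/(4p)}p^{1/(4p)}$ and $\gamma_1=(\sqrt3+1)/2$.

Let $\tilde A=\diag(A,0)$ be of order $d$, and let
$A_0=\tilde A-d^{-1}(\tr A)I_d$ and $\Sigma_0=\Sigma-d^{-1}(\tr\Sigma)I_d$. The
mean of $Y$ is $\mu=L_1=d^{-1}\tr A\tr\Sigma$, and $Y-\mu$ is distributed as
$\tr A_0H'\Sigma_0H$, where $H$ is a Haar orthogonal matrix. By \eqref{eq_M}
with $k=2$, the variance of $Y$ is, for $d\ge2$,
\[
s^2=2L_2=\frac{2\|A_0\|^2\|\Sigma_0\|^2}{(d-1)(d+2)} .
\]
For a real symmetric matrix $S$, let $\omega(S)$ be the difference between its
largest and smallest eigenvalues, so that $\omega(S)\le2\|S\|_\op$. Our
expansion parameter is
\[
\delta=\frac{8\ee\,\omega(\tilde A)\,\omega(\Sigma)}{d-2}
\le\frac{32\ee\,\|A\|_\op\|\Sigma\|_\op}{d-2}.
\]
The following theorem is the main result. It is proved, with the other results
of this section, in Section~\ref{sec_proofs_B}.

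\begin{Theorem}\label{thm_main}
Let $d\ge3$ and $1\le p\le d$. Then $\Phi_{d,p}(zA,\Sigma)\ne0$ for all
$z\in\C$ with $\delta|z|<1$, and
\begin{equation}\label{eq_cum}
|L_k|\le\tfrac32s^2\delta^{k-2},\qquad k\ge2 .
\end{equation}
If $\delta<1$, then $\log\Phi_{d,p}(A,\Sigma)=\sum_{k\ge1}L_k$ and, for all
$m\ge2$,
\begin{equation}\label{eq_main}
|\mathcal R_m(A,\Sigma)|\le
\frac{3\|A_0\|^2\|\Sigma_0\|^2}{(d-1)(d+2)}\cdot\frac{\delta^{m-2}}{1-\delta}.
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor_rates}
Fix $m\ge2$ and $\gamma_0>0$. Let $d\to\infty$, with $p=p(d)\le d$ arbitrary
and $\|A\|_\op$ bounded.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] If $\|\Sigma\|\le\gamma_0d^{r/2}$ with $r<2$, then
$\mathcal R_m(A,\Sigma)=O\bigl(p\,d^{-(2-r)m/2}\bigr)$.
\item[\rm(ii)] If $\|\Sigma\|_\op\le\gamma_0d^{(r-1)/2}$ with $r<3$, then
$\mathcal R_m(A,\Sigma)=O\bigl(p\,d^{1-(3-r)m/2}\bigr)$.
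\end{itemize}
\end{Corollary}

\begin{Remark}\label{rem_sharp}\quad
\begin{itemize}\itemsep=0pt
\item[(i)] The condition $\delta<1$ is optimal up to a constant factor. Take
$d$ even, $p=1$, $A=1$ and $\Sigma=\sigma\diag(I_{d/2},0)$. Then $Y/\sigma$ has
the beta$(d/4,d/4)$ distribution, so that
\[
\Phi_{d,1}(z,\Sigma)={}_1F_1(d/4;d/2;\sigma z)
=\ee^{\sigma z/2}{}_0F_1(\nu+1;\sigma^2z^2/16),\qquad \nu=(d-2)/4 .
\]
This vanishes at $\sigma z=2\ii j_\nu$, where $j_\nu\sim\nu$ is the first
positive zero of the Bessel function $J_\nu$ \cite[Section~10.21]{DLMF}. Hence
$\sum L_k$ diverges if $\sigma>2j_\nu\sim d/2$. The number $8\ee$ in the
definition of $\delta$ therefore cannot be replaced by a number less than $2$.
In this example $\|\Sigma\|$ is of order $d^{3/2}$ at the threshold.

\item[(ii)] The bound \eqref{eq_cum} is attained up to a factor $C^k$. Take
$p=1$, $A=1$ and $\Sigma=\diag(\sigma,0,\dots,0)$ with $\sigma>0$. As
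$d\to\infty$, the moments of $dY/\sigma$ tend to those of the $\chi^2_1$
distribution. Hence
$L_k\sim(2\sigma/d)^k/(2k)\sim k^{-1}s^2(\delta/4\ee)^{k-2}$. On taking
$\sigma=d^{r/2}$ and writing $\mathcal R_m=L_m+\mathcal R_{m+1}$, we see that
the exponent in Corollary~\ref{cor_rates}(i) is exact for every $m$.

\item[(iii)] For traceless matrices, not necessarily symmetric, with
$\|A\|\le d^{1/2}$ and $\|\Sigma\|_\op$ bounded, Guo \cite{Guo} proved that
$L_k=O(d^{-1}+d^{1-k/2})$ for each fixed $k\ge3$. In the symmetric case,
\eqref{eq_cum} gives $|L_k|\le C^kd^{1-k/2}$ for all $k$ simultaneously.
\end{itemize}
\end{Remark}

If $\Sigma$ has eigenvalues of order $d$, which corresponds to $r=3$, then
$\delta$ need not tend to zero. In that case the series can be rearranged in
powers of $1/d$. Put
\begin{equation}\label{eq_mom}
\xi_j=d^{-1}\tr A^j,\qquad \eta_j=d^{-1}\tr\bigl[(\Sigma/d)^j\bigr],
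\qquad j\ge1,
\end{equation}
so that $\mu=d^2\xi_1\eta_1$. For $0\le\delta<1$ put
$K_n(\delta)=151\cdot12^{4n}\sum_{k\ge2}k^{8n}\delta^k$, which is finite.

\begin{Theorem}\label{thm_top}
There are polynomials $F_{n,k}$ in $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$, for
$n\ge0$ and $k\ge2$, which do not depend on $d$ or $p$ and have the following
property. If $d\ge3$, $1\le p\le d$ and $\delta<1$, then each series
$F_n=\sum_{k\ge2}F_{n,k}$ converges absolutely, $|F_n|\le K_n(\delta)$, and for
all $m\ge1$,
\begin{equation}\label{eq_top}
\Bigl|\log\Phi_{d,p}(A,\Sigma)-d^2\xi_1\eta_1-\sum_{n=0}^{m-1}d^{2-n}F_n\Bigr|
\le K_m(\delta)\,d^{2-m}.
\end{equation}
\end{Theorem}

\begin{Remark}
The polynomial $F_{n,k}$ is the coefficient of $d^{2-n}$ when $L_k$ is written
in terms of \eqref{eq_mom} and expanded in powers of $1/d$. For example,
$F_{n,2}=\frac13[1-(-2)^{n+1}](\xi_2-\xi_1^2)(\eta_2-\eta_1^2)$. For $p=1$,
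Huang's expansion \cite{Huang} holds in a range that is larger by a constant
factor. The new feature of Theorem~\ref{thm_top} is that $p$ is arbitrary.
\end{Remark}

We end the section by returning to the remainder that is bounded in
\eqref{eq_BR}.

\begin{Theorem}\label{thm_raw}
Let $d\ge2$, $1\le p\le d$ and $m\ge2$, and put
$\varepsilon=(\mu^2+s^2)^{1/2}$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] For all $A$ and $\Sigma$,
\[
|\Phi_{d,p;m}(A,\Sigma)|\le\sum_{k=m}^\infty
\frac{(d^{1/2}/2)_k}{(d/2)_k}\,\frac{(\|\Sigma\|\tr A_+)^k}{k!}.
\]
\item[\rm(ii)] If $\varepsilon\le1/4$, then
$|\Phi_{d,p;m}(A,\Sigma)|\le4(4\varepsilon)^m$.
\item[\rm(iii)] If $m$ is even, then
$\Phi_{d,p;m}(A,\Sigma)\ge\min(\varepsilon,\varepsilon_m)^m/(2\cdot m!)$, where
$\varepsilon_m=(2\cdot4^{m+2}\,m!)^{-1}$.
\end{itemize}
\end{Theorem}

\begin{Remark}\quad
\begin{itemize}\itemsep=0pt
\item[(i)] It is shown in \cite[proof of Lemma~5.2]{BR} that
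$(d^{1/2}/2)_k/(d/2)_k\le(k!)^{1/2}\gamma_1^kd^{-k/2}$. Part~(i) therefore
gives \eqref{eq_BR} with the factor $\alpha_pp^{k/2}\ge1$ removed from the
$k$th term.

\item[(ii)] For fixed even $m$, parts (ii) and (iii) show that
$\Phi_{d,p;m}\to0$ if and only if $\varepsilon\to0$, and that its order is then
exactly $\varepsilon^m$, uniformly in $p$. Since $s$ is unchanged when $A$ and
$\Sigma$ are centered, this truncation requires $s\to0$ even after centering.
In Theorem~\ref{thm_main}, $s$ may be of order $d$.
\end{itemize}
\end{Remark}

\section{Expansions for the normalizing constant of the high-dimensional
matrix Langevin distribution}\label{sec_L}

The function $\Psi_{d,p}(zB)={}_0F_1(d/2;z^2B'B/4)$ is even in $z$, and its
Taylor coefficients are sums of zonal polynomials \cite[p.~31]{Chikuse}. Write
$\log\Psi_{d,p}(zB)=\sum_{k\ge1}\ell_kz^{2k}$ for $z$ near $0$. The $\ell_k$
are computed as in \eqref{eq_rec}, and $\ell_1=\|B\|^2/(2d)$. The next result
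is proved in Section~\ref{sec_proofs_L}.

\begin{Theorem}\label{thm_L}
Let $d\ge3$, $1\le p<d$ and $\delta_B=8\ee\|B\|_\op/(d-2)$. Then
$|\ell_k|\le d^{-1}\|B\|^2\delta_B^{2k-2}$ for all $k\ge1$. If $\delta_B<1$,
then for all $m\ge1$,
\begin{equation}\label{eq_L}
\Bigl|\log\Psi_{d,p}(B)-\sum_{k=1}^{m-1}\ell_k\Bigr|
\le\frac{\|B\|^2}{d}\cdot\frac{\delta_B^{2m-2}}{1-\delta_B^2}.
\end{equation}
In particular, if $\|B\|\le2\gamma_0^{1/2}d^{r/4}$ with $r<4$, then the
left-hand side is $O(d^{1-(4-r)m/2})$, uniformly in $p$.
\end{Theorem}

\begin{Remark}
Under the same growth condition with $r<3$, the rate $O(d^{-(3-r)m/2})$ is
stated in \cite[Theorem~3.1]{BR} for the remainder after $m$ terms of the
series for $\Psi_{d,p}(B)$ itself. That rate needs correction. If $p=1$ and
$\|B\|=2\gamma_0^{1/2}d^{r/4}$, then all terms are positive and the first
omitted term is $(\gamma_0d^{r/2})^m/[m!\,(d/2)_m]$, which has order
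$d^{-(2-r)m/2}$. The logarithmic truncation does achieve the stated rate,
because $1-(4-r)m/2\le-(3-r)m/2$ for $m\ge2$.
\end{Remark}

\section{Consequences for applications}\label{sec_app}

The bounds \eqref{eq_main} and \eqref{eq_L} control the error in the
log-likelihood of one observation. We illustrate \eqref{eq_main} in two of the
dimensions that appear in the survey of data sets in \cite[Section~4]{BR}.

First let $(d,p)=(365,3)$ and $A=I_3$, and let $\Sigma$ be an orthogonal
projection of rank $182$. For $m=4$, the right-hand side of \eqref{eq_BR}
exceeds $100$, even if $\Sigma$ is first centered. Here $\delta<0.06$ and
$s^2<0.0041$, so \eqref{eq_main} gives $|\mathcal R_4|<2.4\times10^{-5}$. Both
approximations use only the zonal polynomials of degree at most three.

Next let $(d,p)=(62501,1)$ and $A=1$, and let the eigenvalues of $\Sigma$ be
arbitrary points of $[0,500]$. Since $\|\Sigma_0\|^2\le d\,\omega(\Sigma)^2/4$,
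we have $s^2<2$ and $\delta<0.174$. Hence $|\mathcal R_{10}|<4\times10^{-6}$.

The enlarged range also has a statistical meaning. The Kullback--Leibler
divergence of the uniform distribution from the matrix Bingham distribution is
$\log\Phi_{d,p}-\mu=\frac12s^2+\mathcal R_3$. For fixed $A$ and
$\|\Sigma\|\le\gamma_0d^{r/2}$ with $r<1$, it tends to zero, so the
distributions in that range are asymptotically uniform in total variation.
Theorems~\ref{thm_main} and~\ref{thm_top} also cover distributions for which
the divergence is of order $d$ when $p$ is fixed, and of order $d^2$ when $p$
is proportional to $d$.

\section{Proofs}\label{sec_proofs}

\subsection{A nonvanishing theorem for integrals over the special orthogonal
group}

Let $d\ge3$, $G=\mathrm{SO}(d)$ and
$G_\C=\{g\in\C^{d\times d}\mid g'g=I_d,\ \det g=1\}$. The prime denotes the
transpose, without complex conjugation. For $\rho\ge0$ put
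\[
T_\rho=\{g\in G_\C\mid \|g\|_\op\le\ee^\rho\}.
\]
This set is compact, contains $G$, and is invariant under multiplication by
elements of $G$.

On complex skew-symmetric matrices we use the bilinear form
$\langle U,V\rangle=-\frac12\tr UV$, which satisfies
$\langle[U,V],W\rangle=-\langle V,[U,W]\rangle$. Let $e_1,\dots,e_d$ be the
standard basis of $\R^d$, and let $\{E_i\}$ be the orthonormal basis consisting
of the matrices $e_ke_l'-e_le_k'$, $k<l$. Direct multiplication gives
$\sum_iE_iVE_i=V'-(\tr V)I_d$ for every matrix $V$. In particular
$\sum_iE_i^2=-(d-1)I_d$, and for skew-symmetric $V$,
\begin{equation}\label{eq_cas}
\sum_i[E_i,[E_i,V]]=-2(d-2)V .
\end{equation}

For a holomorphic function $f$ on an open subset of $G_\C$, put
\[
\partial_if(g)=\frac{\mathrm d}{\mathrm d\tau}f(g\ee^{\tau E_i})\Big|_{\tau=0},
\qquad \nabla f=\sum_i(\partial_if)E_i,\qquad \Delta f=\sum_i\partial_i^2f .
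\]
Because $f$ is holomorphic, the derivative of $f(g\ee^{\tau V})$ at $\tau=0$
equals $\langle\nabla f(g),V\rangle$ for every \emph{complex} skew-symmetric
$V$. The $\partial_i$ are left-invariant vector fields, so that
\begin{equation}\label{eq_comm}
\partial_i\partial_jf-\partial_j\partial_if=\langle[E_i,E_j],\nabla f\rangle,
\end{equation}
and the Casimir operator $\Delta$ commutes with every $\partial_i$. Set
$\lambda=(d-2)/4$.

The first lemma is a form of Bochner's identity.

\begin{Lemma}\label{lem_boch}
Let $u(t,g)$ be smooth on $(0,\infty)\times G_\C$ and holomorphic in $g$, and
suppose that $\partial_tu=\frac12\Delta u$. Where $u\neq0$, put
$v=\nabla u/u=\sum_iv_iE_i$ and
\[
\mathcal D_iv(t,g)=\frac{\mathrm d^2}{\mathrm d\tau^2}
\Bigl(\ee^{\tau E_i/2}\,v(t,g\ee^{\tau E_i})\,\ee^{-\tau E_i/2}\Bigr)
\Big|_{\tau=0}.
\]
Then
\begin{equation}\label{eq_boch}
-\partial_tv+\sum_iv_i\,\partial_iv=\lambda v-\frac12\sum_i\mathcal D_iv .
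\end{equation}
\end{Lemma}

\begin{proof}
A local branch $w$ of $\log u$ satisfies $v=\nabla w$ and
\begin{equation}\label{eq_HJ}
\partial_tw=\tfrac12\Delta w+\tfrac12\langle v,v\rangle .
\end{equation}
Applying $\partial_j$ gives
$\partial_tv_j=\frac12\Delta v_j+\sum_iv_i\partial_jv_i$. By \eqref{eq_comm},
$\sum_iv_i(\partial_jv_i-\partial_iv_j)=\langle[E_j,v],v\rangle=0$. Therefore
\begin{equation}\label{eq_burg}
\partial_tv=\tfrac12\Delta v+\sum_iv_i\,\partial_iv .
\end{equation}
Next,
$\mathcal D_iv=\partial_i^2v+[E_i,\partial_iv]+\frac14[E_i,[E_i,v]]$. The
antisymmetry of the bracket, \eqref{eq_comm} and \eqref{eq_cas} give
\begin{align*}
\sum_i[E_i,\partial_iv]
&=\frac12\sum_{i,j}(\partial_iv_j-\partial_jv_i)[E_i,E_j]
=-\frac12\sum_{i,j}\langle E_j,[E_i,v]\rangle[E_i,E_j]\\
&=-\frac12\sum_i[E_i,[E_i,v]]=(d-2)v .
\end{align*}
Hence $\sum_i\mathcal D_iv=\Delta v+(d-2)v-\frac12(d-2)v=\Delta v+2\lambda v$.
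Substitution in \eqref{eq_burg} yields \eqref{eq_boch}.
\end{proof}

Equation \eqref{eq_boch} suggests that $\|v\|_\op$ decays like
$\ee^{-\lambda t}$, while its transport term moves points in the complex
directions at speed at most $\|v\|_\op$. The total displacement should then be
finite. We make this precise by a maximum principle on shrinking sets $T_\rho$.

\begin{Proposition}\label{prop_zero}
Let $d\ge3$ and $\rho>0$, and let $f$ be holomorphic on $G_\C$. If
\[
\max_{g\in T_\rho}\|\nabla f(g)\|_\op<\frac{(d-2)\rho}{4},
\]
then $\int_G\ee^{f(H)}\dd H\neq0$, where $\mathrm{d}H$ is the Haar probability
measure on $G$.
\end{Proposition}

\begin{proof}
Let $\nu_t$ be the heat kernel measure of $\frac12\Delta$ on $G$, with $\nu_0$
the point mass at $I_d$, and put
\[
u(t,g)=\int_G\ee^{f(gH)}\,\nu_t(\mathrm dH),\qquad t\ge0,\quad g\in G_\C .
\]
Then $u$ is holomorphic in $g$ and smooth for $t>0$, and $u$ and $\nabla u$ are
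continuous for $t\ge0$. For fixed $g$, the function $H\mapsto u(t,gH)$ on $G$
is the image of $H\mapsto\ee^{f(gH)}$ under $\ee^{t\Delta/2}$. It follows that
$\partial_tu=\frac12\Delta u$. Since $\ee^{t\Delta/2}$ is injective on
$L^2(G)$, it follows also that $u(t,\cdot)$ does not vanish identically on any
coset $gG$.

Choose $\lambda_1\in(0,\lambda)$ such that $\|\nabla f\|_\op<\lambda_1\rho$ on
$T_\rho$, and put $\rho(t)=\rho\ee^{-\lambda_1t}$. We claim that
\begin{equation}\label{eq_claim}
\|\nabla u(t,g)\|_\op<\lambda_1\rho(t)\,|u(t,g)|
\qquad\text{for all $t\ge0$ and $g\in T_{\rho(t)}$.}
\end{equation}
This holds at $t=0$. Suppose that it fails somewhere. The pairs $(t,g)$ with
$g\in T_{\rho(t)}$ at which it fails form a closed subset of
$[0,\infty)\times T_\rho$. So there is such a pair $(t_0,g_0)$ with $t_0$
minimal, and $t_0>0$. Put $\Lambda=\lambda_1\rho(t_0)$. Since
$T_{\rho(t_0)}\subset T_{\rho(t)}$ for $t<t_0$, continuity gives
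\begin{equation}\label{eq_weak}
\|\nabla u(t_0,g)\|_\op\le\Lambda|u(t_0,g)|,\qquad g\in T_{\rho(t_0)},
\end{equation}
with equality at $g_0$.

We first show that $u(t_0,g_0)\neq0$. For real skew-symmetric $V$ and real
$\tau$, the point $g_0\ee^{\tau V}$ lies in $T_{\rho(t_0)}$. By
\eqref{eq_weak}, the function $y(\tau)=u(t_0,g_0\ee^{\tau V})$ satisfies
$|\mathrm dy/\mathrm d\tau|\le C|y|$ for some constant $C$. If $u(t_0,g_0)=0$,
then Gronwall's inequality gives $y\equiv0$. Every element of $G$ is of the
form $\ee^V$, so $u(t_0,\cdot)$ would vanish on $g_0G$, which we have excluded.

Thus $v=\nabla u/u$ is smooth near $(t_0,g_0)$, and $V_0=v(t_0,g_0)$ has
operator norm $\Lambda$. Choose unit vectors $x,y\in\C^d$ with
$x^*V_0y=\Lambda$, and put $\varphi(W)=\re(x^*Wy)$. The functional $\varphi$ is
real-linear, $\varphi(W)\le\|W\|_\op$ for all $W$, and $\varphi(V_0)=\Lambda$.
We now vary $(t_0,g_0)$ in two ways.

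For small real $\tau$, the matrix $\ee^{\tau E_i/2}$ is real orthogonal and
$g_0\ee^{\tau E_i}\in T_{\rho(t_0)}$. By \eqref{eq_weak},
\[
\varphi\bigl(\ee^{\tau E_i/2}\,v(t_0,g_0\ee^{\tau E_i})\,\ee^{-\tau E_i/2}\bigr)
\le\Lambda,
\]
with equality at $\tau=0$. Hence, at $(t_0,g_0)$,
\begin{equation}\label{eq_var1}
\varphi(\mathcal D_iv)\le0\qquad\text{for every $i$.}
\end{equation}

For small $\tau>0$ we have
\[
\log\|g_0\ee^{\tau V_0}\|_\op\le\rho(t_0)+\tau\Lambda
=\rho(t_0)(1+\lambda_1\tau)\le\rho(t_0-\tau).
\]
So \eqref{eq_claim} applies at $(t_0-\tau,g_0\ee^{\tau V_0})$, and gives
$\varphi\bigl(v(t_0-\tau,g_0\ee^{\tau V_0})\bigr)\le\Lambda\ee^{\lambda_1\tau}$.
The two sides are equal at $\tau=0$. Comparing their right derivatives, we
obtain, at $(t_0,g_0)$,
\begin{equation}\label{eq_var2}
\varphi\Bigl(-\partial_tv+\sum_iv_i\,\partial_iv\Bigr)\le\lambda_1\Lambda .
\end{equation}
By \eqref{eq_boch} and \eqref{eq_var1}, the left-hand side of \eqref{eq_var2}
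is at least $\lambda\Lambda$. This contradicts $\lambda_1<\lambda$, and
\eqref{eq_claim} is proved.

In particular, on $[0,\infty)\times G$ we have $u\ne0$ and
$|\langle v,v\rangle|\le\frac d2\|v\|_\op^2
\le\frac d2\lambda_1^2\rho^2\ee^{-2\lambda_1t}$. Take real parts in
\eqref{eq_HJ} and integrate over $G$. The Laplacian integrates to zero, so
\[
\frac{\mathrm d}{\mathrm dt}\int_G\log|u(t,H)|\dd H
=\frac12\int_G\re\langle v,v\rangle\dd H
\ge-\frac d4\lambda_1^2\rho^2\ee^{-2\lambda_1t}.
\]
Therefore $\int_G\log|u(t,H)|\dd H$ is bounded below as $t\to\infty$. Since $G$
is compact and connected, $u(t,\cdot)$ converges uniformly on $G$ to the
constant $\int_G\ee^{f(H)}\dd H$. That constant cannot be zero.
\end{proof}

\subsection{Inequalities for Taylor coefficients and Laplace transforms}

The next lemma is Carath\'eodory's inequality and a variant of it.

\begin{Lemma}\label{lem_car}
Let $K(z)=\sum_{k\ge1}c_kz^k$ be holomorphic for $|z|<R$.
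\begin{itemize}\itemsep=0pt
\item[\rm(i)] If $\re K(z)\le C|z|$, then $|c_k|\le2CR^{1-k}$ for $k\ge1$.
\item[\rm(ii)] If $\re K(z)\le C(\re z)^2$, then $|c_k|\le CR^{2-k}$ for
$k\ge3$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $0<R_1<R$, and let $h(\theta)\ge0$ be the difference between the two sides
of the hypothesis at $z=R_1\ee^{\ii\theta}$. For the stated values of $k$, the
$k$th Fourier coefficient of $h$ has modulus $\frac12|c_k|R_1^k$. This is at
most the mean of $h$, which is $CR_1$ in case (i) and $\frac12CR_1^2$ in case
(ii). Now let $R_1\to R$.
\end{proof}

The definitions of $\Phi_{N,N}$ and $L_k$ make sense for complex diagonal
matrices. Formula \eqref{eq_M} for $M_k$ remains valid for them, since both of
its sides are polynomials in the diagonal entries.

\begin{Proposition}\label{prop_complex}
Let $N\ge3$, and let $U$ and $V$ be complex diagonal matrices of order $N$
whose diagonal entries lie in closed discs of radii $a>0$ and $b>0$,
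respectively. Then $\Phi_{N,N}(zU,V)\ne0$ if $32\ee ab|z|<N-2$, and
\begin{equation}\label{eq_complex}
N^{k-2}|L_k(U,V)|\le\Bigl(\frac{32\ee abN}{N-2}\Bigr)^k,\qquad k\ge2 .
\end{equation}
\end{Proposition}

\begin{proof}
Adding scalar matrices to $U$ and $V$ changes $\tr UH'VH$ by a constant. This
affects neither the zeros nor the $L_k$ with $k\ge2$, so we may assume that
both discs are centered at $0$. Changing the sign of a column of $H$ leaves
$\tr UH'VH$ unchanged, so we may integrate over $\mathrm{SO}(N)$.

Let $f(g)=z\tr US$, where $S=g'Vg$. The derivative of $f(g\ee^{\tau W})$ at
$\tau=0$ is $z\tr(U[S,W])=z\tr([U,S]W)$, and $[U,S]$ is skew-symmetric. Thus
$\nabla f=-2z[U,S]$. On $T_{1/2}$ we have $\|S\|_\op\le\ee b$, and so
$\|\nabla f\|_\op\le4\ee ab|z|$. This is less than $(N-2)/8$ if
$|z|<R=(N-2)/(32\ee ab)$. Proposition~\ref{prop_zero} with $\rho=1/2$ gives the
first assertion.

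Consequently $\log\Phi_{N,N}(zU,V)$ is holomorphic for $|z|<R$. Its real part
is at most $Nab|z|$, because $|\tr UH'VH|\le Nab$. Lemma~\ref{lem_car}(i) gives
$N^{k-2}|L_k|\le2ab(N/R)^{k-1}\le(N/R)^k$.
\end{proof}

On the real axis we use a comparison with Gaussian matrices by Jensen's
inequality, which is a standard device.

\begin{Lemma}\label{lem_gauss}
Let $d\ge2$ and $t\in\R$, and suppose that
$\vartheta=4|t|\,\|A_0\|_\op\|\Sigma_0\|_\op/d<1$. Then
\[
\log\E\,\ee^{t(Y-\mu)}\le\frac{9s^2t^2}{8(1-\vartheta)} .
\]
\end{Lemma}

\begin{proof}
Write $\Phi=\Phi_{d,d}$. Let $P$ be positive semidefinite and $S$ be symmetric,
with eigenvalues $\pi_i$ and $\sigma_j$, and suppose that
$2\|P\|_\op\|S\|_\op<d$. Let $Z$ be a $d\times d$ matrix of independent
standard normal variables. The function $\Phi(\cdot,S)$ is convex and depends
only on the eigenvalues of its argument. Also, $HZ$ has the same distribution
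as $Z$ for every orthogonal $H$. Hence
\begin{align*}
\prod_{i,j}(1-2\pi_i\sigma_j/d)^{-1/2}
&=\E\exp(d^{-1}\tr PZ'SZ)=\E\,\Phi(d^{-1}ZPZ',S)\\
&=\E\,\Phi(d^{-1}P^{1/2}Z'ZP^{1/2},S)\ge\Phi(P,S).
\end{align*}
Now write $tA_0=P-Q$, where $P$ and $Q$ are its positive and negative parts,
and let $a_i$ and $\sigma_j$ be the eigenvalues of $A_0$ and $\Sigma_0$. By the
Cauchy--Schwarz inequality,
\[
\E\,\ee^{t(Y-\mu)}\le\Phi(2P,\Sigma_0)^{1/2}\,\Phi(2Q,-\Sigma_0)^{1/2}
\le\prod_{i,j}(1-4ta_i\sigma_j/d)^{-1/4}.
\]
For $|x|\le\vartheta$ we have $-\log(1-x)\le x+x^2/[2(1-\vartheta)]$. Since
$\sum_j\sigma_j=0$, the logarithm of the product is at most
$2t^2\|A_0\|^2\|\Sigma_0\|^2/[d^2(1-\vartheta)]$. The lemma follows because
\begin{equation}\label{eq_98}
\frac{2\|A_0\|^2\|\Sigma_0\|^2}{d^2}=\frac{(d-1)(d+2)}{d^2}\,s^2\le\frac98s^2 .
\end{equation}
\end{proof}

The last lemma will let us vary the dimension while keeping finitely many of
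the moments \eqref{eq_mom} fixed. Brouwer's theorem has been used before to
construct equal-weight quadrature formulas; see, e.g., \cite{BV}.

\begin{Lemma}\label{lem_quad}
Let $\nu$ be a probability measure on a closed disc of radius $a>0$ in $\C$,
and let $k\ge1$ and $N\ge51k^3$ be integers. There are points $z_1,\dots,z_N$
in the concentric closed disc of radius $(1+1/k)a$ such that
$N^{-1}\sum_nz_n^j=\int z^j\dd\nu(z)$ for $1\le j\le k$.
\end{Lemma}

\begin{proof}
By an affine change of variable we may assume that the disc is the unit disc.
Put $m_j=\int z^j\dd\nu(z)$ and $c=k/(k+1)$. The Poisson integral
\[
w(\theta)=\int\frac{1-|cz|^2}{|\ee^{\ii\theta}-cz|^2}\dd\nu(z)
\]
is at least $(1-c)/(1+c)=1/(2k+1)$. Let $\mathcal B$ be the set of $y\in\C^k$
with $|y_j|\le1/[4k(k+1)]$ for all $j$. For $y\in\mathcal B$, the function
\[
w_y(\theta)=\frac1{2\pi}\Bigl(w(\theta)+2\re\sum_{j=1}^ky_j\ee^{-\ii j\theta}\Bigr)
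\]
is a strictly positive probability density on $[0,2\pi]$, and
$\int\ee^{\ii j\theta}w_y(\theta)\dd\theta=c^jm_j+y_j$ for $1\le j\le k$. Let
$0=\theta_0<\dots<\theta_N=2\pi$ divide $[0,2\pi]$ into intervals of mass
$1/N$. These points depend continuously on $y$. The errors
\[
r_j(y)=\frac1N\sum_{n=1}^N\ee^{\ii j\theta_n}-c^jm_j-y_j
\]
satisfy
$|r_j(y)|\le N^{-1}\sum_nj(\theta_n-\theta_{n-1})\le2\pi k/N\le1/[4k(k+1)]$.
So $y\mapsto-(r_1(y),\dots,r_k(y))$ maps $\mathcal B$ continuously into itself,
and it has a fixed point by Brouwer's theorem. At that point, the numbers
$z_n=\ee^{\ii\theta_n}/c$ have the required properties.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec_B}}\label{sec_proofs_B}

If $\tilde A$ or $\Sigma$ is a scalar matrix, then $Y$ is constant and $L_k=0$
for $k\ge2$. Theorem~\ref{thm_main} is then trivial, and Theorem~\ref{thm_top}
follows from the case $\delta>0$ by continuity. So we assume in their proofs
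that $\delta>0$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By orthogonal invariance we may assume that $A$ and $\Sigma$ are diagonal. We
have $\Phi_{d,p}(zA,\Sigma)=\Phi_{d,d}(z\tilde A,\Sigma)$.
Proposition~\ref{prop_complex}, with $a=\omega(\tilde A)/2$ and
$b=\omega(\Sigma)/2$, shows that this function has no zeros for
$|z|<1/\delta$. Hence
\[
K(z)=\log\E\,\ee^{z(Y-\mu)}=\sum_{k\ge2}L_kz^k
\]
is holomorphic in that disc, and it is real on the real axis.

Since $A_0$ and $\Sigma_0$ are traceless, $\|A_0\|_\op\le\omega(\tilde A)$ and
$\|\Sigma_0\|_\op\le\omega(\Sigma)$. So for $|t|<1/\delta$,
Lemma~\ref{lem_gauss} applies with $\vartheta<1/(2\ee)<1/4$. It gives
\[
\re K(z)\le\log\E\,\ee^{(\re z)(Y-\mu)}\le\tfrac32s^2(\re z)^2,
\qquad|z|<1/\delta .
\]
Lemma~\ref{lem_car}(ii) now yields \eqref{eq_cum} for $k\ge3$, and
$L_2=s^2/2$. If $\delta<1$, then the disc contains $z=1$, and \eqref{eq_main}
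follows by summing \eqref{eq_cum} over $k\ge m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_rates}]
In both cases $\|A_0\|^2\le p\|A\|_\op^2$ and
$\|\Sigma_0\|^2\le\|\Sigma\|^2\le\gamma_0^2d^r$, so $s^2=O(pd^{r-2})$. In case
(i), $\delta=O(d^{-(2-r)/2})$, and in case (ii), $\delta=O(d^{-(3-r)/2})$. Now
apply \eqref{eq_main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_top}]
Fix $k\ge2$. We show that $L_k$ is a rational function of the dimension, bound
that function near infinity, and then sum over $k$.

\emph{Step 1: rationality.} Let $N\ge k$ and $x=1/N$. Let $U$ and $V$ be
complex diagonal matrices of order $N$ with $N^{-1}\tr U^j=\xi_j$ and
$N^{-1}\tr V^j=\eta_j$ for $j\le k$; in this step the $\xi_j$ and $\eta_j$ are
treated as variables. Let $|\kappa|=l\le k$. We use two standard facts
\cite[Section~7.2]{Muirhead}. First, $C_\kappa$ is a homogeneous symmetric
function of degree $l$ whose coefficients do not depend on the number of
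variables. Expanding it in power sums shows that $N^{-l}C_\kappa(U)$ is a fixed
polynomial in $x,\xi_1,\dots,\xi_l$, of degree at most $l$ in $x$. Second,
\[
N^{-l}C_\kappa(I_N)=c_\kappa\prod_i\prod_{j=1}^{\kappa_i}\bigl(1+(2j-i-1)x\bigr),
\]
where $c_\kappa>0$ does not depend on $N$.

By \eqref{eq_rec}, $L_k$ is a fixed linear combination of products
$M_{l_1}M_{l_2}\cdots$ with $l_1+l_2+\dots=k$. So, by \eqref{eq_M},
$N^{-k}L_k(U,V)$ is a sum of fractions. Each numerator has degree at most $2k$
in $x$, and each denominator is a product of $k$ factors $1+cx$, where $c$ is
an integer with $|c|\le2k$. Every such denominator divides
$Q(x)=\prod_{c=1}^{2k}(1-c^2x^2)^k$, which has degree $4k^2$. Therefore
\begin{equation}\label{eq_psi}
N^{k-2}L_k(U,V)=\psi_k(1/N),\qquad
\psi_k(x)=x^{2-2k}\,\frac{P_0(x)}{Q(x)},
\end{equation}
where $P_0$ is a polynomial in $x,\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$ that
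depends only on $k$ and has degree at most $q=6k^2$ in $x$. Define $F_{n,k}$ to
be the coefficient of $x^n$ in the Laurent expansion of $\psi_k$ at $0$. It is
a polynomial in the $\xi_j$ and $\eta_j$.

\emph{Step 2: a bound for $\psi_k$.} Now give $\xi_j$ and $\eta_j$ the values
\eqref{eq_mom}. They are the moments of the empirical spectral measures of
$\tilde A$ and $\Sigma/d$. These measures are supported in discs of radii
$a=\omega(\tilde A)/2$ and $b=\omega(\Sigma)/(2d)$, and
$32\ee ab=\delta(d-2)/d$. Put $N_k=4q^2=144k^4$. For every integer $N\ge N_k$,
Lemma~\ref{lem_quad} provides matrices $U$ and $V$ as in Step~1, with diagonal
entries in discs of radii $(1+1/k)a$ and $(1+1/k)b$. Since
$N/(N-2)\le1+1/k$, \eqref{eq_complex} and \eqref{eq_psi} give
\[
|\psi_k(1/N)|\le\bigl[(1+1/k)^3\delta\bigr]^k\le\ee^3\delta^k,\qquad N\ge N_k .
\]
In particular $\psi_k$ has no pole at $0$, and so $P=Q\psi_k$ is a polynomial
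in $x$ of degree at most $q$.

Let $\|\cdot\|_J$ be the supremum norm on $J=[0,1/N_k]$, and put
$D=N_k^2=12^4k^8$. Markov's inequality \cite[Section~5.1]{BorweinErdelyi}
states that, on an interval of length $h$, differentiation multiplies the
supremum norm of a polynomial of degree at most $q$ by at most $2q^2/h$. Hence
$\|P^{(j)}\|_J\le(D/2)^j\|P\|_J$ for all $j$. Each point of $J$ is within
$1/(2D)$ of some $1/N$ with $N\ge N_k$, and $|Q|\le1$ on $J$. Therefore
$\|P\|_J\le\ee^3\delta^k+\frac14\|P\|_J$, that is,
$\|P\|_J\le\frac43\ee^3\delta^k$.

For complex $x$ with $|x|\le2/D$, Taylor's formula at $0$ gives
$|P(x)|\le\ee\|P\|_J<73\delta^k$, while $|Q(x)|\ge1-8k^4|x|^2>0.99$. So
$|\psi_k|\le75\delta^k$ on this disc, and Cauchy's estimate gives
\begin{equation}\label{eq_Fnk}
|F_{n,k}|\le75\,\delta^k(D/2)^n,\qquad n\ge0 .
\end{equation}
Summing over $k$ shows that $F_n$ converges absolutely and that
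$|F_n|\le K_n(\delta)$.

\emph{Step 3: summation.} By homogeneity,
$d^{-2}L_k(A,\Sigma)=d^{k-2}L_k(\tilde A,\Sigma/d)$. We claim that
\begin{equation}\label{eq_term}
\Bigl|d^{-2}L_k(A,\Sigma)-\sum_{n=0}^{m-1}F_{n,k}\,d^{-n}\Bigr|
\le151\,\delta^k(D/d)^m .
\end{equation}
If $d\ge D$, then $d^{-2}L_k(A,\Sigma)=\psi_k(1/d)$ by \eqref{eq_psi}. By
\eqref{eq_Fnk}, the left-hand side of \eqref{eq_term} is then at most
$75\delta^k\sum_{n\ge m}2^{-n}(D/d)^n\le75\delta^k(D/d)^m$. If $d<D$, we use
\eqref{eq_complex} with $N=d$, which gives $d^{-2}|L_k(A,\Sigma)|\le\delta^k$.
The left-hand side is then at most
$\delta^k+75\delta^k\sum_{n<m}2^{-n}(D/d)^n\le151\delta^k(D/d)^m$. This proves
\eqref{eq_term}.

By Theorem~\ref{thm_main},
$\log\Phi_{d,p}(A,\Sigma)=d^2\xi_1\eta_1+\sum_{k\ge2}L_k$. Summing
\eqref{eq_term} over $k\ge2$ and multiplying by $d^2$ gives \eqref{eq_top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_raw}]
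(i) Assume that $A=\diag(a_1,\dots,a_p)$ and $\Sigma$ are diagonal, and let
$x_1,\dots,x_p$ be the columns of $X$. Then
$|Y|\le\sum_i|a_i|\,x_i'\Sigma_+x_i$, and each $x_i$ is uniform on the unit
sphere. By Minkowski's inequality,
$\E|Y|^k\le(\tr A_+)^k\,\E(x_1'\Sigma_+x_1)^k$. This reduces the problem to the
case $p=1$ of \cite{BR1}, for which we include an argument. Writing a standard
normal vector in polar coordinates gives, for small $z$,
\[
\sum_{k\ge0}\frac{(d/2)_k}{k!}\,\E(x_1'\Sigma_+x_1)^k\,z^k
=\det(I_d-z\Sigma_+)^{-1/2}
=\exp\Bigl(\sum_{j\ge1}\frac{\tr\Sigma_+^j}{2j}z^j\Bigr).
\]
Since $\tr\Sigma_+^j\le d^{1/2}\|\Sigma\|^j$, the coefficients of this series
are at most those of $(1-\|\Sigma\|z)^{-d^{1/2}/2}$. Thus
$\E(x_1'\Sigma_+x_1)^k\le\|\Sigma\|^k(d^{1/2}/2)_k/(d/2)_k$, and (i) follows.

(ii) Let $h_m(y)=\sum_{k\ge m}y^k/k!$, so that $\Phi_{d,p;m}=\E h_m(Y)$. We may
assume that $\varepsilon>0$. Put $t=1/(4\varepsilon)\ge1$; then
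$|h_m(y)|\le t^{-m}\ee^{t|y|}$. By \eqref{eq_98}, Lemma~\ref{lem_gauss} applies
at $\pm t$ with $\vartheta\le3st\le3/4$. Hence
$\E\,\ee^{t|Y|}\le2\exp(\frac14+\frac9{32})<4$.

(iii) Since $\E Y^2=\varepsilon^2$ and $m$ is even, $\E Y^m\ge\varepsilon^m$.
If $\varepsilon\le\varepsilon_m$, then (ii) gives
\[
\Phi_{d,p;m}=\frac{\E Y^m}{m!}+\Phi_{d,p;m+1}
\ge\frac{\varepsilon^m}{m!}-4(4\varepsilon)^{m+1}
\ge\frac{\varepsilon^m}{2\cdot m!}.
\]
By Taylor's theorem, the derivative $h_{m-1}(y)$ of $h_m(y)$ has the sign of
$y$. So $\E h_m(tY)$ is nondecreasing in $t\ge0$. If
$\varepsilon>\varepsilon_m$, we apply the previous case to
$(\varepsilon_m/\varepsilon)A$.
\end{proof}

\subsection{Proof of the result in Section~\ref{sec_L}}\label{sec_proofs_L}

\begin{proof}[Proof of Theorem~\ref{thm_L}]
Assume that $B\neq0$, and let $\tilde B=(B,0)$ be of order $d$. Since $p<d$,
the first $p$ columns of a Haar matrix in $\mathrm{SO}(d)$ are uniform on
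$V_{d,p}$. Thus $\Psi_{d,p}(zB)=\int_G\ee^{f(H)}\dd H$, where
$f(g)=z\tr\tilde B'g$. Here $\nabla f=-z(\tilde B'g-g'\tilde B)$, whose
operator norm on $T_1$ is at most $2\ee|z|\|B\|_\op$. By
Proposition~\ref{prop_zero} with $\rho=1$, the function
$K(z)=\log\Psi_{d,p}(zB)$ is holomorphic for $|z|<1/\delta_B$.

Let $Z$ be a $d\times p$ matrix of independent standard normal variables. In
its polar decomposition $Z=XW$, the factor $X$ is uniform on $V_{d,p}$ and
independent of $W=(Z'Z)^{1/2}$. By orthogonal invariance, $\E W=wI_p$ for some
$w>0$. We have $\E\tr W^2=dp$ and $\E\tr W^4=dp(d+p+1)\le2d^2p$. H\"older's
inequality gives $(\E\tr W^2)^3\le(\E\tr W)^2\,\E\tr W^4$, and so $w^2\ge d/2$.
Since $\E(Z\mid X)=wX$, Jensen's inequality yields, for real $t$,
\[
\Psi_{d,p}(tB)\le\E\exp(tw^{-1}\tr B'Z)
=\exp\Bigl(\frac{t^2\|B\|^2}{2w^2}\Bigr)
\le\exp\Bigl(\frac{t^2\|B\|^2}{d}\Bigr).
\]
Therefore $\re K(z)\le d^{-1}\|B\|^2(\re z)^2$. Lemma~\ref{lem_car}(ii) gives
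the bound on $\ell_k$ for $k\ge2$, and $\ell_1=\|B\|^2/(2d)$. Summing over
$k\ge m$ proves \eqref{eq_L}. Under the growth condition,
$\|B\|^2/d=O(d^{r/2-1})$ and $\delta_B^2=O(d^{r/2-2})$, which gives the last
assertion.
\end{proof}

\section{Concluding remarks}\label{sec_end}

Taking logarithms extends the use of the zonal polynomial series from nearly
uniform distributions to a range in which $\|A\|_\op\|\Sigma\|_\op$ is
proportional to $d$. By Remark~\ref{rem_sharp}, the logarithmic series can
diverge when the constant of proportionality is large, so the order of this
range cannot be improved.

Three questions remain. The smallest constant that can replace $8\ee$ in the
convergence condition $\delta<1$ lies between $2$ and $8\ee$, and we have not
determined it. The constants $K_m(\delta)$ in Theorem~\ref{thm_top} are crude,
so \eqref{eq_main} is the bound to use in computations; it would be useful to
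know their true growth in $m$. Finally, Theorem~\ref{thm_L} omits the case
$p=d$, in which the Stiefel manifold has two components and
Proposition~\ref{prop_zero} controls each of them separately.

\end{document}
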